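\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\tW}{\widetilde W}

\begin{document}

\title[Sharp bounds for generalized Fourier coefficients]
{Sharp bounds for generalized Fourier coefficients of multiplicative functions}
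\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matthiesen showed that a possibly unbounded multiplicative function of positive
density on the primes is orthogonal to nilsequences after a $W$-trick, provided
its mean values in progressions are stable. We remove the stability hypothesis
and improve the saving from at best $1/\log\log\log N$ to $1/\log\log N$, which
is optimal for moduli of polylogarithmic size. When the small primes are kept in
the main term, we save a power of $\log N$ and determine the best exponent.
Orthogonality persists as long as
$\sum_{p\leq N}|f(p)|/p\geq(\log\log N)^{2/3+\eps}$, and the exponent $2/3$ is
sharp.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Daboussi's theorem (see \cite{DD}), made quantitative by Montgomery and Vaughan
\cite{MV77}, confines the large Fourier coefficients of a bounded multiplicative
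function to the major arcs. Matthiesen \cite{M1} proved a counterpart for
nilsequences that covers unbounded functions and functions of small mean value.
To describe it, put $f_t(n)=f(n)n^{-it}$ and
\[
S_f(x;q,a)=\frac qx\sum_{\substack{n\leq x\\ n\equiv a\ (q)}}f(n),\qquad
E_f(x;q)=\frac{q}{\phi(q)}\frac1{\log x}
\prod_{p\leq x,\ p\nmid q}\Big(1+\frac{|f(p)|}p\Big),
\]
and abbreviate $S_f(x)=S_f(x;1,1)$. The quantity $E_f$ is Shiu's upper bound for
the mean of $|f|$, and all savings are measured against it.

\begin{definition}
Let $H\geq1$ and let $f$ be a multiplicative function with
\begin{equation}\label{eq:size}
|f(p^k)|\leq H^k\quad\text{for all prime powers }p^k.
\end{equation}
As in \cite{M1}, we write $f\in\cM_H$ if there is $\alpha_f>0$ such that
$\sum_{p\leq x}|f(p)|\log p\geq\alpha_fx$ for all large $x$. For
$0<\alpha\leq H$ and $B\geq0$ we write $f\in\cM_H(\alpha,B)$ if
\begin{equation}\label{eq:density}
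\sum_{y<p\leq y'}\frac{|f(p)|}p\geq\alpha\log\frac{\log y'}{\log y}-B
\qquad(2\leq y\leq y').
\end{equation}
\end{definition}

By partial summation, each $f\in\cM_H$ lies in $\cM_H(\alpha_f,B)$ for some $B$.
Fix a function $w$ with $\log\log x/\log\log\log x<w(x)\leq\log\log x$, and let
$W(x)=\prod_{p\leq w(x)}p$.

\begin{definition}[Stability, \cite{M1}]\label{d:F}
A function $f\in\cM_H$ belongs to $\cF_{H,n^{it}}$ if, for each $C>0$ and all
large $x$, there is a real $t$ with $|t|\leq2\log x$ such that
\begin{equation}\label{eq:stable}
S_{f_t}(x';Q,A)=S_{f_t}(x;Q,A)+o(E_f(x;Q))
\end{equation}
uniformly for $x(\log x)^{-C}<x'<x$, multiples $Q<(\log x)^C$ of $W(x)$ and
$(A,Q)=1$. It belongs to $\cF_H$ if one can always take $t=0$.
\end{definition}

Given a nilsequence $\Phi$ and a reduced residue $0<A<\tW$, consider
\begin{equation}\label{eq:K}
\cK=\frac{\tW}{T}\bigg|\sum_{0<\tW n+A\leq T}
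\Big(f(\tW n+A)-(\tW n+A)^{it}S_{f_t}(N;\tW,A)\Big)\Phi(n)\bigg|.
\end{equation}
For $f\in\cF_{H,n^{it}}$, the main theorem of \cite{M1}, Theorem 6.1 there,
provides $t$ and a multiple $\tW\leq(\log N)^{O(1)}$ of $W(N)$ such that
\begin{equation}\label{eq:old}
\cK\ll\Big(\varphi'(N)+\frac1{\log w(N)}\Big)E_f(N;\tW)
\end{equation}
for $\Phi$ of bounded complexity and $T$ close to $N$. Here $\varphi'(N)=o(1)$
depends on the unspecified rate in \eqref{eq:stable}. Section 4 of \cite{M1}
develops sufficient conditions for stability. It turns out that none is needed.

\begin{proposition}\label{p:stable}
We have $\cF_{H,n^{it}}=\cM_H$, and $\cF_H$ contains every real-valued element of
$\cM_H$.
\end{proposition}

Consequently the stability condition (iv)$'$ can also be omitted from the
asymptotic formula for linear correlations in \cite{M2}.

\subsection*{Aim and motivation}
Our aim is to find the true size of the error term in \eqref{eq:old} and the
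range of functions for which it is small. The results are stated in full in
Section~\ref{s:results}.

First, for every $f\in\cM_H$ we prove
\[
\cK\ll E_f(N;\tW)/w(N)
\]
for $\Phi$ of bounded complexity. With $w(N)=\log\log N$ this is optimal among
all moduli of polylogarithmic size. The dependence on the complexity, which is
polynomial in \cite{M1}, becomes logarithmic.

The term $1/w$ is caused by the small primes that the $W$-trick leaves behind.
If we keep them in the main term instead, the saving becomes
$(\log\log N/\log N)^\kappa$, where
\begin{equation}\label{eq:kappa}
\kappa=\min\Big\{1,\ \alpha-\frac{2H}\pi\sin\frac{\pi\alpha}{2H}\Big\}.
\end{equation}
For non-negative $f$ and $\alpha<H$ the exponent improves to
\begin{equation}\label{eq:kappa+}
\kappa_+=\min\Big\{1,\ \alpha-\frac H\pi\sin\frac{\pi\alpha}H\Big\}.
\end{equation}
Both exponents are best possible for all $\alpha$ and $H$. In this second result
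the modulus and the complexity may be as large as a small power of $N$.

Finally, positive density is not needed either. The bound $\cK=o(E_f)$ holds,
with a larger $\tW$, as soon as $\sum_{p\leq N}|f(p)|/p$ exceeds a large multiple
of $(\log\log N)^{2/3}(\log\log\log N)^{1/3}$. It can fail at any fixed multiple
of $(\log\log N)^{2/3}$. We do not close the gap between these two thresholds.

\subsection*{Strategy and related work}
Green and Tao \cite{GT2} proved that the M\"obius function is orthogonal to
nilsequences, and Frantzikinakis and Host \cite{FH} treated all bounded
multiplicative functions qualitatively. He and Wang \cite{HW} obtained the
absolute bound $O(1/\log N)$ for functions of bounded mean square, assuming
equidistribution in progressions of the same quality. Stronger estimates are
known for particular functions, such as $d_k$ in \cite{MSTT}. These results do
not give a saving over $E_f$ for a general element of $\cM_H$.

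The case $\Phi=1$ is a Lipschitz estimate for mean values. For $\alpha=H$ the
exponent \eqref{eq:kappa} is that of Granville and Soundararajan \cite{GS} and of
Granville, Harper and Soundararajan \cite{GHS}, whose bounds carry an extra
logarithmic factor. For $\alpha<H$ the second expression in \eqref{eq:kappa}
occurs, divided by $3$, in work of Matom\"aki and Radziwi{\l}{\l} \cite{MR} and
Mangerel \cite{Man}, who prove Lipschitz estimates without a congruence condition.

We use the threefold convolution from \cite{GHS} and a rearrangement argument of
the kind found in \cite[Lemma 5.1]{MR}. The principle that only boundedly many
characters matter is familiar from \cite{BGS,EK}, and absorbing their conductors
into $\tW$ is Matthiesen's idea. Section~\ref{s:nil} adapts the type I and type II
arguments of \cite[\S3]{GT2} and \cite[\S\S7--8]{M1}. Keeping the small primes in
the main term is in the spirit of the Cram\'er model used in \cite{TT}. The new
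points are a major arc estimate that is sharp relative to $E_f$, uniformly in
progressions and without logarithmic loss, and the treatment of the remaining
small primes in Section~\ref{s:W}.

\subsection*{Notation}
We write $n=n_{\leq z}n_{>z}$, where $n_{\leq z}$ is composed of the primes
$p\leq z$ and $n_{>z}$ of the others. We call $n$ \emph{smooth} if $n=n_{\leq z}$
and \emph{rough} if $n=n_{>z}$.

Our terminology for nilmanifolds is that of \cite{GT1}. Fix $d,m_G\geq1$. A
\emph{nilsequence of complexity $M\geq2$} is a sequence $\Phi(n)=F(g(n)\Gamma)$,
where $G/\Gamma$ has dimension at most $m_G$, a filtration $G_\bullet$ of degree
at most $d$ and an adapted $M$-rational Mal'cev basis, and where
$g\in\mathrm{poly}(\ZZ,G_\bullet)$, $\|F\|_\infty\leq1$ and
$\|F\|_{\mathrm{Lip}}\leq M$. The Taylor expansion of $g$ extends it to $\RR$.
Hence real affine substitutions in $n$ preserve this class.

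\subsection*{Convention}
Implied constants, the constants $c,C>0$ and the meaning of `large $N$' may depend
on $H,\alpha,B,d,m_G$. We let $w_0$ be a large constant depending only on $H$.

\section{Brief outline of some ideas}

Let $R\geq\log N$ bound the modulus and the complexity, and let $z$ be a large
power of $R$. A nilsequence splits into a locally periodic part and a part with
small bilinear sums. Since $z$ is large, the second part can be handled crudely.

For the first part we need the distribution of $f$ on rough numbers in short
progressions. It is governed by the Euler products of $f$ twisted by
$\psi(n)n^{i\tau}$. Several characters $\psi$ may give a large product, as for
sums of two squares. Two different frequencies $\tau$ cannot both do so. The ratio
of two such twists is equidistributed on the unit circle, and primes of density
$\alpha/H$ cannot all be squeezed into an arc of shorter relative length. The
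loss this forces is $(\log z/\log N)^\kappa$.

Hal\'asz's method involves Euler products of all lengths $y\leq N$, and summing
over them usually costs a logarithm. Here a product of length $y$ gains a further
factor $(\log y/\log N)^{\alpha/2-\kappa}$. As $\kappa<\alpha/2$, the sum converges.

The outcome is a model for $f$ that is essentially a short divisor sum. Its
correlation with a nilsequence is concentrated on the divisors of a single small
integer, and this yields the saving $1/w$.

\section{The non-correlation results}\label{s:results}

\begin{theorem}\label{t:W}
Let $f\in\cM_H(\alpha,B)$, let $N$ be large and let
$\log N\leq R\leq N^{1/(\log\log N)^2}$. There are a positive integer $r\leq R^C$
and a real number $t$ with $|t|\leq R^C$ such that the following holds. Let
$w\geq w_0$, $W=\prod_{p\leq w}p\leq R$ and $\tW=rW$. Then, for every reduced
residue $A$ modulo $\tW$, every $T\in[N/R,N]$ and every nilsequence $\Phi$ of
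complexity $M\leq R$, the correlation \eqref{eq:K} satisfies
\begin{equation}\label{eq:main}
\cK\ll\bigg\{\frac{\log(Mw)}{w\log w}+\Big(\frac{\log R}{\log N}\Big)^\kappa\bigg\}
E_f(N;\tW).
\end{equation}
If $f$ is real, one can take $t=0$. If $f\geq0$ and $\alpha<H$, one can also
replace $\kappa$ by $\kappa_+$.
\end{theorem}

The setting of \cite{M1} corresponds to $R=(\log N)^{O(1)}$ and $w=w(N)$, where
the first term dominates. Note that we allow $|t|$ to exceed $2\log N$.

\begin{theorem}\label{t:model}
Let $f\in\cM_H(\alpha,B)$, let $N$ be large and let $\log N\leq R\leq N^c$. There
are $z,r,t$ with $rR\leq z\leq R^C$ and $|t|\leq R^C$, and an $r$-periodic function
$\gamma$ with $\|\gamma\|_\infty\ll\exp(\sum_{z<p\leq N}(|f(p)|-1)/p)$, such that
\[
f^\sharp(n)=f(n_{\leq z})\,n_{>z}^{it}\,\gamma(n_{>z})
\]
has the following property. Let $Q\leq R$ be divisible by all primes $p\leq w_0$,
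let $(A,Q)=1$ and $T\in[N/R,N]$, and let $\Phi$ have complexity $R$. Then
\begin{equation}\label{eq:model}
\frac QT\sum_{0<Qn+A\leq T}(f-f^\sharp)(Qn+A)\,\Phi(n)
\ll\Big(\frac{\log R}{\log N}\Big)^\kappa E_f(N;Q).
\end{equation}
The last two assertions of Theorem~\ref{t:W} apply here as well.
\end{theorem}

From now on we write $\cL=\log\log N$.

\begin{theorem}\label{t:sparse}
For each $E\geq1$ there is $K=K(H,E)$ such that the following holds for all $N$
that are large also in terms of $E$. Let $f$ be multiplicative, satisfy
\eqref{eq:size}, and suppose that
\[
\sum_{p\leq N}\frac{|f(p)|}p\geq K\cL^{2/3}(\log\cL)^{1/3}.
\]
Let $\log N\leq R\leq\exp\exp(\cL^{2/3})$. Then there are $r$ and $t$ with
$r,|t|\leq\exp\exp(2\cL^{2/3})$ such that, for all $w,\tW,A,T,\Phi$ as in
Theorem~\ref{t:W},
\[
\cK\ll\Big\{\cL^{1/3}\frac{\log(Mw)}{w\log w}+\cL^{-E}\Big\}E_f(N;\tW).
\]
\end{theorem}

\begin{theorem}[Optimality]\label{t:opt}\leavevmode
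\begin{enumerate}
\item Let $f$ be the divisor function, $\tW\leq(\log N)^{O(1)}$, $|t|\leq N^{1/2}$
and $T=N$. Then $\cK\gg E_f(N;\tW)/\cL$ for some linear phase $\Phi$.
\item Let $0<\alpha\leq H$, let $B$ be large and put $U=\log N/\log R$. The factor
$U^{-\kappa}$ in Theorem~\ref{t:model} cannot be replaced by a function of $U$ that
is $o(U^{-\kappa})$, even for real $f$ and $\Phi=1$. If $\alpha<H$, every larger
exponent already fails for $R=\log N$ and a fixed $f\in\cM_H$ with
$\alpha_f=\alpha$. For $\alpha<H$, both statements also hold for $\kappa_+$ and
non-negative $f$.
\item For fixed $K>0$ and large $N$ there is a multiplicative $f$ with $|f|\leq1$
and $\sum_{p\leq N}|f(p)|/p\geq K\cL^{2/3}$ with the following property. Whenever
$\tW,|t|\leq N^{1/10}$, we have $\cK\gg_KE_f(N;\tW)$ for $\Phi=1$, some reduced
residue $A$ and some $T\in[N/\log N,N]$.
\end{enumerate}
\end{theorem}

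The upper bounds only involve integers free of primes $p\leq w_0$. In proving
them we may therefore assume that $f(p^k)=0$ for all $p\leq w_0$ and $k\geq1$.

\section{Multiplicative functions in progressions}\label{s:major}

Given $z$, we use throughout the notation
\[
u=\frac{\log N}{\log z},\qquad\varrho=\frac1{\log z},\qquad
\Sigma=\sum_{z<p\leq N}\frac{|f(p)|}p,\qquad
\Pi_z=\prod_{p\leq z}\Big(1-\frac1p\Big).
\]

\subsection{Standard estimates}
Let $h\geq0$ be multiplicative, with $h(p^k)\leq(7H)^k$, and supported on integers
free of primes $p\leq w_0$. Shiu's theorem (\cite{Shiu}; see
\cite[Lemma 3.1]{M1}) gives
\begin{equation}\label{eq:shiu}
\sum_{n\in I,\ n\equiv a\ (q)}h(n)\ll\frac{|I|}qE_h(x;q)
\end{equation}
for intervals $I\subset(0,x]$ with $|I|\geq x^{1/2}$, for $q\leq x^{1/4}$ and
$(a,q)=1$. The fundamental lemma of the sieve \cite[Theorem 2.5]{HR} gives
\begin{equation}\label{eq:FL}
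\#\{n\in I:n\equiv a\ (q),\ n\text{ rough}\}
=\frac{|I|\Pi_z}{\phi(q)}\big(1+O(u^{-2})\big)
\end{equation}
for $|I|\geq N^{1/3}$, $q\leq z\leq N^{1/10}$ and $(a,q)=1$.

\begin{lemma}\label{l:primes}
Let $3\leq z\leq y_0\leq y$, let $\chi$ be a character modulo $q\leq z^2$ and let
$|\tau|\leq2z$.
\begin{enumerate}
\item If $\chi$ is non-principal or $|\tau|\geq1$, then
$\Re\sum_{y_0<p\leq y}\chi(p)p^{-1+i\tau}\leq O(1)$.
\item Suppose that $q\leq z$ and $|\tau|\log y_0\geq1$. Write
$\chi(p)p^{i\tau}=e^{i\vartheta_p}$ and $\Lambda=\log(\log y/\log y_0)$. If
$0<\alpha\leq H$ and $\sum_{y_0<p\leq y}|f(p)|/p\geq\alpha\Lambda-B$, then
\begin{align*}
\sum_{y_0<p\leq y}\frac{|f(p)|}p\Big(1-\Big|\cos\frac{\vartheta_p}2\Big|\Big)
&\geq\Big(\alpha-\frac{2H}\pi\sin\frac{\pi\alpha}{2H}\Big)\Lambda-O(H+B),\\
\sum_{y_0<p\leq y}\frac{|f(p)|}p(1-\cos\vartheta_p)
&\geq\Big(\alpha-\frac H\pi\sin\frac{\pi\alpha}H\Big)\Lambda-O(H+B).
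\end{align*}
\end{enumerate}
The implied constants are absolute.
\end{lemma}

\begin{proof}
For any $\chi$ and $\tau$, Mertens' estimates give
\[
\sum_{y_0<p\leq y}\frac{\chi(p)}{p^{1-i\tau}}
=-\int_{1/\log y}^{1/\log y_0}\frac{L'}L(1+\sigma-i\tau,\chi)\d\sigma+O(1).
\]
By \cite[Theorems 6.7 and 11.4]{MVbook} we have, for $1<\Re s\leq2$,
\[
-\frac{L'}L(s,\chi)=\frac{\delta_0}{s-1}-\frac{\delta_1}{s-\beta_1}
+O\big(\log(q(2+|\Im s|))\big).
\]
Here $\delta_0\in\{0,1\}$ records whether $\chi$ is principal, and
$\delta_1\in\{0,1\}$ whether it has an exceptional real zero $\beta_1$. Since
$\Re(s-\beta_1)^{-1}>0$, part (1) follows.

Under the assumptions of (2), the same formulae for $\chi^k$ and $k\tau$ give
$\sum_{y_0<p\leq y}e^{ik\vartheta_p}/p\ll\log(2|k|)$ for $k\neq0$. Let
$v(\vartheta)$ be $|\cos(\vartheta/2)|$ or $\cos\vartheta$. Put
$\vartheta_*=\pi\alpha/H$ and $v_+=\max(v-v(\vartheta_*),0)$. The Fourier
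coefficients of $v_+$ are $O(k^{-2})$, so that
\[
H\sum_{y_0<p\leq y}\frac{v_+(\vartheta_p)}p
=\Big(\frac H{2\pi}\int_{-\vartheta_*}^{\vartheta_*}v(\vartheta)\d\vartheta
-\alpha v(\vartheta_*)\Big)\Lambda+O(H).
\]
It remains to sum the inequality
$|f(p)|(1-v(\vartheta_p))\geq|f(p)|(1-v(\vartheta_*))-Hv_+(\vartheta_p)$ with
weight $1/p$.
\end{proof}

\subsection{Choice of the characters and the frequency}
For a primitive character $\psi$, a real $\tau$ and $z\leq y\leq N$, define
\[
\ell(\psi,\tau;y)=\Sigma-\Re\sum_{z<p\leq y}\frac{f(p)\bar\psi(p)}{p^{1+i\tau}}.
\]
Let $D$ be a large constant depending on $H,d,m_G$, to be fixed in
Section~\ref{s:proof}, and let $u_0\geq10$ be a large absolute constant.

\begin{definition}\label{d:datum}
Let $J\geq1$. A \emph{$(J,\Delta)$-datum} for $f$ consists of numbers
$Y\geq\log N$, $Z=Y^D$ and $z\geq Z^6$ with $u\geq u_0$, a real $t$ with
$|t|\leq Y$, and a set $\cX$ of at most $J$ primitive characters whose conductors
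have product $r\leq Y$, such that
\begin{equation}\label{eq:Delta}
\frac1u+e^{-\Sigma}+\int_0^\varrho\omega(y_\beta)\log y_\beta\d\beta\leq\Delta,
\qquad y_\beta=\min(N,e^{1/\beta}).
\end{equation}
Here $\omega(y)$ is the supremum of $m_\psi(\tau,y)e^{-\ell(\psi,t+\tau;y)}$ over
all primitive $\psi$ of conductor at most $Z$ and all $|\tau|\leq Z^2$, where
\[
m_\psi(\tau,y)=\begin{cases}
\min\{1,(|\tau|+1/\log y)\log z\}&\text{if }\psi\in\cX,\\
1&\text{otherwise.}\end{cases}
\]
\end{definition}

The density assumptions enter the proofs only through the next lemma.

\begin{lemma}\label{l:datum}\leavevmode
\begin{enumerate}
\item In the setting of Theorem~\ref{t:model} there is a datum with $Y\geq R$,
$z\leq R^C$, $J\ll1$ and $\Delta\ll(\log R/\log N)^\kappa$. If $f$ is real one can
take $t=0$. If $f\geq0$ and $\alpha<H$, one can also replace $\kappa$ by $\kappa_+$.
\item In the setting of Theorem~\ref{t:sparse} there is a datum with $Y\geq R$,
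$\log\log z\leq2\cL^{2/3}$, $J\ll\cL^{1/3}$ and $\Delta\ll\cL^{-E-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1) put $\theta=\alpha/2$. Then $\kappa\leq(1-2/\pi)\alpha<\theta<\alpha$.
For the assertion on non-negative $f$, write $\kappa$ for $\kappa_+$ and put
$\theta=(\alpha+\kappa)/2$ instead. We set
\[
(J,\lambda)=\big(\lceil H^2/(\alpha-\theta)^2\rceil,\ \theta\log u\big)
\ \text{ in case (1)},\qquad
(J,\lambda)=\big(\lceil\cL^{1/3}\rceil,\ \cL^{2/3}\big)\ \text{ in case (2)},
\]
where $z$ is defined by $Y_0=R$, $Y_{i+1}=Y_i^{3DJ}$ and $z=Y_{2J+1}^2$. The stated
bounds on $z$ hold, and $u$ is as large as we please if $c$ is small and $N$ is
large.

\emph{Step 1: The set $\cX$.} Let the \emph{height} of $(\psi,\tau)$ be the
conductor of $\psi$ plus $|\tau|$. Call a pair of height at most $z$
\emph{exceptional} if $\ell(\psi,\tau;y)\leq\lambda$ for some $y$. Call two pairs
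\emph{separated} if their characters differ or their frequencies differ by at
least $1$.

Suppose that $(\psi_j,\tau_j)$, $0\leq j\leq J$, are exceptional and pairwise
separated, with witnesses $y_j$. Put
$v(p)=\sum_j\psi_j(p)p^{i\tau_j}1_{p\leq y_j}$. By Cauchy--Schwarz and
Lemma~\ref{l:primes}(1),
\[
(J+1)(\Sigma-\lambda)\leq\Re\sum_{z<p\leq N}\frac{f(p)\bar v(p)}p
\leq(H\Sigma)^{1/2}\big((J+1)\log u+O(J^2)\big)^{1/2}.
\]
In case (1) this contradicts $\alpha\log u-B\leq\Sigma\leq H\log u+O(1)$. In case
(2) it gives $\Sigma\ll\cL^{2/3}$, contrary to assumption.

Hence, for some $i\in\{0,2,\dots,2J\}$, no exceptional pair has height in
$(Y_i,Y_{i+1}]$. Let $Y=Y_i^J$, so that $Z^3=Y_{i+1}$. Let $\cX$ consist of the
characters occurring in exceptional pairs of height at most $Y_i$. Then
$\#\cX\leq J$ and $r\leq Y$.

\emph{Step 2: The frequency $t$.} If $f$ is real, put $t=0$. Otherwise let
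$(\psi_1,t;y_1)$ minimise $\ell$ over all pairs of height at most $Y_i$ and all
$y$. Every pair $(\psi,t+\tau)$ in the definition of $\omega(y)$ has height at
most $Z^3$. If it is not exceptional, then $e^{-\ell}\leq e^{-\lambda}$.

If it is exceptional, then its height is at most $Y_i$ and $\psi\in\cX$. In this
case
\[
2\ell(\psi,t+\tau;y)\geq\ell(\psi,t+\tau;y)+\ell(\psi_1,t;y_1).
\]
For real $f$ the same holds with $(\bar\psi,-\tau;y)$ in place of
$(\psi_1,t;y_1)$. Let $e^{i\vartheta_p}$ be the ratio of the two twists, that is,
$\psi\bar\psi_1(p)p^{i\tau}$ or $\psi^2(p)p^{2i\tau}$, and let $y'=\min(y,y_1)$.
We obtain
\begin{equation}\label{eq:repel}
\ell(\psi,t+\tau;y)\geq\sum_{z<p\leq y'}\frac{|f(p)|}p
\Big(1-\Big|\cos\frac{\vartheta_p}2\Big|\Big)+\frac12\sum_{y'<p\leq N}\frac{|f(p)|}p.
\end{equation}
If $f\geq0$ and $e^{i\vartheta_p}=\psi(p)p^{i\tau}$, we also have the identity
\begin{equation}\label{eq:repel+}
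\ell(\psi,\tau;y)=\sum_{z<p\leq y}\frac{f(p)}p(1-\cos\vartheta_p)
+\sum_{y<p\leq N}\frac{f(p)}p.
\end{equation}

\emph{Step 3: Case (1).} Let $y_0=\max(z,e^{1/|\tau|})$, with $y_0=\infty$ if
$\tau=0$. For an exceptional pair, \eqref{eq:repel} or \eqref{eq:repel+}, combined
with \eqref{eq:density} and Lemma~\ref{l:primes}(2), gives
\[
\ell\geq\kappa\max\Big(0,\log\frac{\log y'}{\log y_0}\Big)
+\theta\log\frac{\log N}{\log y'}-O(1)
\]
for some $y'\leq y$. Since $\theta>\kappa$, the right-hand side decreases in $y'$,
so we may replace $y'$ by $y$. Comparing $|\tau|$ with $1/\log y$ and $1/\log z$
shows that
\[
m_\psi(\tau,y)\min\Big(1,\frac{\log y_0}{\log y}\Big)\leq\frac{2\log z}{\log y}.
\]
As $\kappa\leq1$, it follows that
\[
m_\psi(\tau,y)e^{-\ell}\ll\Big(\frac{\log z}{\log y}\Big)^\kappa
\Big(\frac{\log y}{\log N}\Big)^\theta
=u^{-\kappa}\Big(\frac{\log y}{\log N}\Big)^{\theta-\kappa}.
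\]
This is at least $u^{-\theta}=e^{-\lambda}$, so the bound holds for the
non-exceptional pairs too. The integral in \eqref{eq:Delta} is therefore
\[
\ll u^{-\kappa}\Big(1+\int_{1/\log N}^\infty(\beta\log N)^{\kappa-\theta}
\frac{\d\beta}\beta\Big)\ll u^{-\kappa}.
\]
Finally, $e^{-\Sigma}\ll u^{-\alpha}$ and $u\asymp\log N/\log R$.

\emph{Step 4: Case (2).} Define $y_0$ by $\log y_0=e^\lambda\log z$. Since
$\log\log y_0\leq3\cL^{2/3}$,
\[
\sum_{y_0<p\leq N}\frac{|f(p)|}p\geq\alpha_0\cL,\qquad
\alpha_0:=\frac K2\Big(\frac{\log\cL}\cL\Big)^{1/3}.
\]
Consider an exceptional pair. If $y\leq y_0$, then $\ell\geq\lambda$ by
\eqref{eq:repel}. If $y>y_0$ and $|\tau|\leq1/\log y_0$, then
$m_\psi\leq2e^{-\lambda}$. In the remaining case, \eqref{eq:repel} and
Lemma~\ref{l:primes}(2) give
\[
\ell\geq\frac12\sum_{y_0<p\leq N}\frac{|f(p)|}p
\Big(1-\Big|\cos\frac{\vartheta_p}2\Big|\Big)\geq c_H\alpha_0^3\cL-O(1)
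\]
with $c_H>0$. For large $K$ we thus have $\omega(y)\ll\cL^{-E-2}$ for all $y$. Since
$\int_0^\varrho\log y_\beta\d\beta\ll\cL$, the claim follows.
\end{proof}

\subsection{The major arc estimate}
Fix a $(J,\Delta)$-datum. We shall use the majorant
\[
\nu(n)=\big(|f(n)|+u^{-1}e^\Sigma|f(n_{\leq z})|\big)n_{\leq z}^\varrho.
\]
Since $\sum_{p\leq z}(p^\varrho-1)/p\ll1$, two applications of \eqref{eq:shiu} give
\begin{equation}\label{eq:nu}
\sum_{n\in I,\ n\equiv A\ (Q)}\nu(n)\ll\frac{|I|}QE_f(N;Q)
\end{equation}
for $Q\leq z$, $(A,Q)=1$ and $I\subset(0,N]$ with $|I|\geq N^{1/2}$. Let $\cS$ be
the set of $n\leq N$ that are free of primes $p\leq w_0$ and divisible by the square
of a prime $p>z$. By Cauchy--Schwarz,
\begin{equation}\label{eq:S}
\sum_{n\in\cS}H^{\Omega(n)}\ll Nz^{-1/2}(\log N)^{O(1)}\ll N/Z^2.
\end{equation}

\begin{proposition}\label{p:major}
There are coefficients $c_\psi\ll e^\Sigma/u$, for $\psi\in\cX$, with the following
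property. Put $\gamma=\sum_{\psi\in\cX}c_\psi\psi$ and
$f^\sharp_t(n)=f_t(n_{\leq z})\gamma(n_{>z})$. Let $P$ be the intersection of an
arbitrary residue class modulo $q\leq Z^{1/2}$ with an interval $I\subset[N/Z,N]$ of
length at least $NZ^{-1/2}$. Then
\[
\sum_{n\in P}\big(f_t(n)-f_t^\sharp(n)\big)
\ll J\Delta\sum_{n\in P}\nu(n)+\sum_{n\in P\cap\cS}H^{\Omega(n)}.
\]
\end{proposition}

Note that $|f|+|f_t^\sharp|\ll J\nu$.

\begin{proof}
Define a multiplicative function $f^*$ by $f^*(p^k)=f_t(p)^k/k!$ for $z<p\leq N$,
and $f^*(p^k)=0$ for all other $p$. It agrees with $f_t$ on rough squarefree
$n\leq N$. Put
\begin{align*}
\cG(s,\chi)&=\sum_n\frac{f^*(n)\bar\chi(n)}{n^s}
=\exp\Big(\sum_{z<p\leq N}\frac{f_t(p)\bar\chi(p)}{p^s}\Big),\\
\cD(s,\chi)&=-\frac{\cG'}{\cG}(s,\chi)
=\sum_{z<p\leq N}\frac{f_t(p)\bar\chi(p)\log p}{p^s}.
\end{align*}
We have $f^*(n)\log n=\sum_{pm=n}f^*(p)f^*(m)\log p$. Inserting
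$1=m^{-\varrho}+\int_0^\varrho m^{-\beta}\log m\d\beta$ gives
\[
f^*(n)\log n=b(n)+\int_0^\varrho b_\beta(n)\d\beta,\qquad
b(n)=\sum_{pm=n}f^*(p)f^*(m)m^{-\varrho}\log p,
\]
where $b_\beta\bar\chi$ has the Dirichlet series
$\cD(s,\chi)\cD(s+\beta,\chi)\cG(s+\beta,\chi)$.

Fix a smooth $V\geq0$ of integral $1$ supported in $[-1,1]$. Put
\[
V_x(n)=\frac ZnV\Big(Z\log\frac xn\Big),\qquad
\widetilde V(s)=\int V(v)e^{-sv}\d v.
\]
We define
\[
c_\psi=\frac1{\Pi_z\log N}\sum_nV_N(n)f^*(n)\bar\psi(n)\log n,
\]
which is $O(e^\Sigma/u)$ by \eqref{eq:shiu}. In Steps 1--3, $q\leq Z$ is a multiple
of $r$ and $(a,q)=1$. On rough numbers a character modulo $q$ agrees with the
primitive character inducing it, and we identify the two.

\emph{Step 1: Consequences of the Brun--Titchmarsh inequality.} For $x\geq z/3$ the
primes $p\equiv a\ (q)$ in $[xe^{-1/Z},xe^{1/Z}]$ satisfy
$\sum\log p\ll x/(Z\phi(q))$. Summing over $p$ first, we find for every $x$ that
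\begin{equation}\label{eq:b}
\phi(q)\sum_{n\equiv a\ (q)}V_x(n)|b(n)|\ll\sum_m\frac{|f^*(m)|}{m^{1+\varrho}}\ll1.
\end{equation}
Next, let $(\xi_p)$ be supported on $(z,N]$. Gallagher's lemma
\cite[Theorem 1]{Gal} and orthogonality give
\[
\sum_{\chi\,(q)}\int_{-Z}^Z\Big|\sum_p\frac{\xi_p\bar\chi(p)\log p}{p^{i\tau}}\Big|^2\d\tau
\ll\phi(q)Z^2\sum_{a'\,(q)}\int_0^\infty
\Big|\sum_{\substack{x<p\leq xe^{1/Z}\\p\equiv a'\ (q)}}\xi_p\log p\Big|^2\frac{\d x}x.
\]
By Cauchy--Schwarz and Brun--Titchmarsh this is $O(\sum_p|\xi_p|^2p\log p)$. The same
bound holds for every translate of $[-Z,Z]$. Therefore
\begin{equation}\label{eq:mean}
\sum_{\chi\,(q)}\int_\RR\frac{|\cD(1+\sigma+i\tau,\chi)|^2}{(1+|\tau|/Z)^2}\d\tau
\ll\sum_{p\leq N}\frac{\log p}{p^{1+2\sigma}}
\ll\begin{cases}\log y_\beta&\text{if }\sigma=\beta/2,\\
N^\beta\log y_\beta&\text{if }\sigma=-\beta/2.\end{cases}
\end{equation}

\emph{Step 2: Smoothed sums.} Let $x\leq N$ and write $s=-\beta/2+i\tau$. By
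Laplace inversion,
\begin{align*}
\mathcal B(\beta,\chi)&:=\sum_n\big(V_x(n)-1_{\chi\in\cX}V_N(n)\big)b_\beta(n)\bar\chi(n)\\
&=\frac1{2\pi}\int_\RR\widetilde V\Big(\frac sZ\Big)\big(x^s-1_{\chi\in\cX}N^s\big)
\cD(1+s,\chi)\cD(1+s+\beta,\chi)\cG(1+s+\beta,\chi)\d\tau.
\end{align*}
Mertens' estimates show that
\[
|\cG(1+s+\beta,\chi)|\asymp e^{\Sigma-\ell(\chi,t+\tau;y_\beta)}\leq e^\Sigma.
\]
Since $|s|\leq|\tau|+1/\log y_\beta$ and $\log(N/x)\leq2(N/x)^{\varrho/2}\log z$, we
also have
\[
|x^s-1_{\chi\in\cX}N^s|\ll N^{-\beta/2}(N/x)^\varrho\,m_\chi(\tau,y_\beta).
\]
Finally, $\widetilde V(s/Z)\ll(1+|\tau|/Z)^{-4}$. For $|\tau|\leq Z^2$ we use the
definition of $\omega$, and for $|\tau|>Z^2$ the decay of $\widetilde V$ provides a
factor $Z^{-2}$. Cauchy--Schwarz and \eqref{eq:mean} now give
\[
\sum_{\chi\,(q)}|\mathcal B(\beta,\chi)|
\ll e^\Sigma(N/x)^\varrho\big(\omega(y_\beta)+Z^{-2}\big)\log y_\beta.
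\]
We integrate over $\beta$ and apply \eqref{eq:Delta}. By \eqref{eq:b}, the terms
$b(n)$ contribute $O(J)$, and $1\leq\Delta e^\Sigma$. Orthogonality of characters
therefore yields
\begin{equation}\label{eq:smoothed}
\phi(q)\sum_{n\equiv a\ (q)}V_x(n)f^*(n)\log n
=\gamma(a)\Pi_z\log N+O\big(J\Delta e^\Sigma(N/x)^\varrho\big).
\end{equation}

\emph{Step 3: Rough numbers in intervals.} Let $I'=(x_1,x_2]\subset[N^{1/2},N]$ have
length at least $x_2Z^{-1/2}$, and integrate \eqref{eq:smoothed} over $x\in I'$. The
weight $\int_{I'}V_x(n)\d x$ is bounded. It equals $1_{I'}(n)(1+O(1/Z))$ unless $n$
is within $2x_2/Z$ of an endpoint. Moreover,
$\log n=\log N+O((N/x_1)^\varrho\log z)$ on $I'$. We estimate the resulting errors by
\eqref{eq:shiu}. Since $Z^{-1/2}\leq1/u\leq\Delta$, we obtain
\[
\sum_{n\in I',\ n\equiv a\ (q)}f^*(n)=\frac{|I'|\Pi_z}{\phi(q)}
\Big(\gamma(a)+O\Big(J\Delta\frac{e^\Sigma}u\Big(\frac N{x_1}\Big)^\varrho\Big)\Big).
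\]
By \eqref{eq:FL} it follows that
\begin{equation}\label{eq:rough}
\sum_{\substack{n\in I',\ n\equiv a\ (q)\\n\text{ rough}}}\big(f^*(n)-\gamma(n)\big)
\ll J\Delta\frac{e^\Sigma}u\Big(\frac N{x_1}\Big)^\varrho
\sum_{\substack{n\in I',\ n\equiv a\ (q)\\n\text{ rough}}}1.
\end{equation}
If $(a,q)>1$, both sums are empty. Splitting into classes modulo $qr$, we see that
\eqref{eq:rough} holds for every residue class to every modulus $q\leq Z^{1/2}$.

\emph{Step 4: Restoring the small primes.} Write $n\in P$ as $mk$ with $m$ smooth and
$k$ rough. If $m>N^{1/4}$, then $|f_t(n)-f_t^\sharp(n)|\ll Je^{-u/4}\nu(n)$, which is
acceptable. If $m\leq N^{1/4}$, we replace $f_t(k)$ by $f^*(k)$, which only affects
$n\in\cS$. We then apply \eqref{eq:rough} to the sum over $k$, with $I'=I/m$. Here
$(N/x_1)^\varrho\leq(Zm)^\varrho\ll m^\varrho$. Multiplying by $|f(m)|$ and summing over
$m$ completes the proof.
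\end{proof}

\section{Linear subsequences and products of nilsequences}\label{s:nil}

This section contains all that we need about nilsequences. We include a proof
because it is essential in Section~\ref{s:W} that no power of $\log L$ is lost.

\begin{proposition}\label{p:nil}
There is $C_1=C_1(d,m_G)\geq1$ with the following property. Let $0<\eps\leq1/2$, let
$L\geq\eps^{-C_1}$ and let $\Phi$ have complexity $1/\eps$. Then
$\Phi=\Phi_0+\Phi_1+O(\eps)$ on $[1,L]$, where $|\Phi_0|\leq1$, $|\Phi_1|\leq2$, and:
\begin{enumerate}
\item There are $q\leq\eps^{-C_1}$ and a partition of $(0,L]$ into at most
$\eps^{-C_1}$ intervals of equal length on each of which $\Phi_0$ is $q$-periodic.
\item For $1\leq K\leq L^{1/2}$,
\[
\sum_{K\leq k<2K}\max_b\Big|\sum_{n\leq L,\ n\equiv b\ (k)}\Phi_1(n)\Big|\leq\eps L.
\]
\item For $\eps^{-C_1}\leq K\leq\eps^{C_1}L$, every progression $P\subset[1,L]$ and
all sequences $(a_k)$ and $(b_n)$,
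\[
\Big|\sum_{K\leq k<2K}\sum_na_kb_n1_P(kn)\Phi_1(kn)\Big|\leq\eps L^{1/2}\|a\|_2\|b\|_2.
\]
\end{enumerate}
\end{proposition}

For a real polynomial $\wp(n)=\sum_j\beta_jn^j$ of degree at most $d$, put
$\|\wp\|_X=\max_{j\geq1}X^j\|\beta_j\|_{\RR/\ZZ}$. We regard horizontal characters as
homomorphisms $\eta:G\to\RR$ with $\eta(\Gamma)\subset\ZZ$. The following results are
due to Green and Tao. In them, $0<\delta\leq1/2$ and $X\geq\delta^{-O(1)}$.

\begin{itemize}
\item[(a)] If $G/\Gamma$ has a $\delta^{-1}$-rational Mal'cev basis and
$(g(n)\Gamma)_{n\leq X}$ is not totally $\delta$-equidistributed, then some horizontal
character $\eta\neq0$ satisfies $|\eta|,\|\eta\circ g\|_X\leq\delta^{-O(1)}$. This is
\cite[Theorem 2.9]{GT1}. For the passage from a subprogression to $[1,X]$ see the proof
of \cite[Lemma 7.2]{M1}. Multiplying $\eta$ by $d!$ converts the smoothness norm used
there into ours.
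\item[(b)] If $S\subset[1,X]$ contains at least $\delta X$ integers and $1\leq j\leq d$,
then at least $\delta^{O(1)}X^j$ integers are sums of $2^j+1$ $j$-th powers of elements
of $S$ \cite[Lemma 3.3]{GT2}.
\item[(c)] If $\beta n$ lies in an arc of $\RR/\ZZ$ of length $\sigma\leq\delta/2$ for at
least $\delta X$ positive integers $n\leq X$, then
$\|a\beta\|_{\RR/\ZZ}\leq\delta^{-O(1)}\sigma/X$ for some positive integer
$a\leq\delta^{-O(1)}$ \cite[Lemma 3.2]{GT1}.
\end{itemize}

\begin{lemma}\label{l:poly}
Let $\wp,\wp_0$ be real polynomials of degree at most $d$, and let $K$ and $L/K$ exceed
a sufficiently large power of $1/\delta$. Suppose that for at least $\delta K$ integers
$k\in[K,2K)$ there is an integer $b_k$ with $|b_k|\leq2K$ and
$\|\wp(k\,\cdot+b_k)-\wp_0\|_{L/K}\leq1/\delta$. Then $\|a\wp\|_L\leq\delta^{-O(1)}$ for
some positive integer $a\leq\delta^{-O(1)}$.
\end{lemma}

\begin{proof}
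We induct on the degree $j$ of $\wp$, the case $j=0$ being trivial. Let $\beta$ be the
leading coefficient. For the given $k$, the numbers $\beta k^j$ lie in a fixed arc of
length $2\delta^{-1}(K/L)^j$. By (b), $\beta n$ lies in a fixed arc of length
$O(\delta^{-1}(K/L)^j)$ for at least $\delta^{O(1)}K^j$ integers $n\ll K^j$. By (c),
$\|a\beta\|_{\RR/\ZZ}\leq\delta^{-O(1)}L^{-j}$ for some $a\leq\delta^{-O(1)}$. It follows
that $\|a\beta(k\,\cdot+b_k)^j\|_{L/K}\leq\delta^{-O(1)}$. So the induction hypothesis
applies to $a\wp(n)-a\beta n^j$ and $a\wp_0$, with $\delta^{O(1)}$ in place of $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:nil}]
Let $B_0$ be large. The factorisation theorem \cite[Theorem 1.19]{GT1}, in the form
worked out in \cite[\S2]{GT2}, provides a number $M_1\in[1/\eps,\eps^{-O_{B_0}(1)}]$, a
modulus $q\leq M_1$ and a partition of $(0,L]$ into at most $M_1^{O(1)}$ equal intervals
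with the following property. On each intersection $P_j$ of one of these intervals with a
class modulo $q$, we have
\[
\Phi(n)=F_j(g_j(n)\Gamma_j)+O(\eps).
\]
Here the nilsequence on the right has complexity $M_1^{O(1)}$, and
$(g_j(n)\Gamma_j)_{n\leq L}$ is totally $M_1^{-B_0}$-equidistributed. The exponents
written $O(1)$, here and below, do not depend on $B_0$.

On $P_j$ we set $\Phi_0=\int F_j$ and $\Phi_1(n)=F_j(g_j(n)\Gamma_j)-\int F_j$. Then (1)
holds. It suffices to prove (2) and (3) for each $1_{P_j}\Phi_1$, with a suitable
$\delta=M_1^{-O(1)}$ in place of $\eps$ on the right-hand sides. If either fails, we shall
find a horizontal character $\eta\neq0$ with
\begin{equation}\label{eq:eta}
|\eta|,\ \|\eta\circ g_j\|_L\leq M_1^{O(1)}.
\end{equation}
The function $e^{2\pi i\eta}$ then has mean zero and Lipschitz norm $M_1^{O(1)}$, and it is
almost constant along $g_j(n)$ for $n\leq M_1^{-O(1)}L$. For large $B_0$ this is a
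contradiction. The constant $C_1$ is chosen after $B_0$.

Consider (2). If $K\leq M_1^{O(1)}$, it follows directly from total equidistribution. If it
fails for a larger $K$, then for $\gg\delta K$ values of $k$ there is $b_k\in(-k,0]$ such
that $(g_j(kn+b_k)\Gamma_j)_{n\leq2L/K}$ is not totally $M_1^{-O(1)}$-equidistributed. We
apply (a) and pigeonhole on the character. Lemma~\ref{l:poly} with $\wp_0=0$ then gives
\eqref{eq:eta}.

If (3) fails, two applications of Cauchy--Schwarz give
\[
\sum_{K\leq k,k'<2K}\Big|\sum_{n:\ kn,\,k'n\in P\cap P_j}
\Phi_1(kn)\overline{\Phi_1(k'n)}\Big|^2\geq\delta^4L^2.
\]
The inner sum runs over a progression in $[1,L/K]$, and it is $\gg\delta^2L/K$ for
$\gg\delta^4K^2$ pairs $(k,k')$. For these pairs, $(g_j(kn),g_j(k'n))_{n\leq L/K}$ is not
totally $M_1^{-O(1)}$-equidistributed in the product nilmanifold. By (a) and the pigeonhole
principle, there is $(\eta_1,\eta_2)\neq(0,0)$ of modulus $M_1^{O(1)}$ such that
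\[
\|\eta_1\circ g_j(k\,\cdot)+\eta_2\circ g_j(k'\,\cdot)\|_{L/K}\leq M_1^{O(1)}
\]
for at least $M_1^{-O(1)}K^2$ pairs. By symmetry we may assume that $\eta_1\neq0$. Fixing a
popular value of $k'$ and applying Lemma~\ref{l:poly} with $b_k=0$ gives \eqref{eq:eta}.
\end{proof}

\section{Proof of Theorem~\ref{t:model}}\label{s:proof}

Fix a $(J,\Delta)$-datum. Let $Q\leq Y^2$ be divisible by all primes $p\leq w_0$, let
$(A,Q)=1$ and write $E_f=E_f(N;Q)$. We call $P=I\cap(A+Q\ZZ)$ \emph{admissible} if
$I\subset[N/Y^3,N]$ is an interval of length at least $N/Y^5$.

\subsection{Short intervals}

\begin{proposition}\label{p:short}
If $P$ is admissible and $\Phi$ has complexity $Y$, then
\[
\sum_{n\in P}\big(f_t(n)-f_t^\sharp(n)\big)\Phi(n)\ll J\Delta E_f\,\#P.
\]
\end{proposition}

\begin{proof}
Apply Proposition~\ref{p:nil} with $L=N$ and $\eps=Y^{-C_2}$, where $C_2\geq10$ is large
in terms of $H$. We fix $D=2C_1C_2+4$, so that $\eps^{-C_1}Y^2=Z^{1/2}$. The term $O(\eps)$
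is acceptable by \eqref{eq:nu}.

The partition in Proposition~\ref{p:nil}(1) cuts $I$ into intervals, of which at most two
are shorter than $NZ^{-1/2}$. By \eqref{eq:nu}, these two contribute
$O(JE_fNZ^{-1/2}/Q)$, which is acceptable. We split the others into classes modulo $qQ$, on
which $\Phi_0$ is constant. Proposition~\ref{p:major}, \eqref{eq:nu} and \eqref{eq:S} then
show that $\Phi_0$ contributes $O(J\Delta E_f\#P+N/Z^2)$. This suffices, because
$u^{-1}E_f\#P\gg N/Y^9$.

For $\Phi_1$ we follow Montgomery and Vaughan \cite{MV77}. Let $h$ be either $f_t$ or one of
the multiplicative functions $h_\psi(n)=f_t(n_{\leq z})\psi(n_{>z})$. We claim that
\begin{equation}\label{eq:minor}
\sum_{n\in P}h(n)\Phi_1(n)\ll\Big\{\frac1u+\exp\Big(-\sum_{z<p\leq N}\frac{|h(p)|}p\Big)\Big\}
E_h(N;Q)\,\#P.
\end{equation}
The factor in braces is $O(\Delta)$ in both cases. Moreover,
$f_t^\sharp=\sum_\psi c_\psi h_\psi$ and $c_\psi E_{h_\psi}(N;Q)\ll E_f$. So the claim implies
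the proposition.

For $n\in P\setminus\cS$ we have
\[
h(n)\log N=h(n)\log\frac{Nn_{\leq z}}n+\sum_{pm=n,\ p>z}h(p)h(m)\log p.
\]
By \eqref{eq:S} we may use this identity for all $n\in P$, with a negligible error. The first
term is at most $|h(n)|n_{\leq z}^\varrho\log z$ in size. By \eqref{eq:shiu} it accounts for
the term $1/u$ in \eqref{eq:minor}. By Brun--Titchmarsh, the terms with $m\leq z$ sum to
\[
\ll\frac{|I|}{\phi(Q)}\sum_{m\leq z,\ (m,Q)=1}\frac{|h(m)|}m
\ll\frac{|I|}{\phi(Q)}\prod_{p\leq z,\ p\nmid Q}\Big(1+\frac{|h(p)|}p\Big).
\]
After division by $\log N$, this accounts for the second term in \eqref{eq:minor}. In the
remaining terms we have $z<p<N/z$. Split this range dyadically and apply
Proposition~\ref{p:nil}(3), using $\sum_{m\leq x}|h(m)|^2\ll x(\log N)^{O(1)}$ for $x\leq N$.
The total is $\ll\eps N(\log N)^{O(1)}\ll N/Y^9$, which proves \eqref{eq:minor}.
\end{proof}

\subsection{Passing to long intervals}\label{ss:long}
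Suppose that a sequence $a(n)$ satisfies $|a(n)|\ll J(\nu(n)+E_f)$, and that
$\sum_{n\in P}a(n)\ll\delta E_f\#P$ for all admissible $P$. Then, for $|s|\leq Y$ and
$N/Y\leq T\leq N$,
\begin{equation}\label{eq:long}
\frac QT\sum_{n\leq T,\ n\equiv A\ (Q)}a(n)n^{is}\ll\Big(\delta+\frac JY\Big)E_f.
\end{equation}
Indeed, the range $n\leq T/Y^2$ is covered by \eqref{eq:nu}. The rest splits into intervals of
length between $T/Y^4$ and $2T/Y^4$, on each of which $n^{is}$ is constant up to $O(1/Y)$.

\begin{proof}[Proof of Theorem~\ref{t:model}]
Take the datum from Lemma~\ref{l:datum}(1), and note that $f^\sharp(n)=f_t^\sharp(n)n^{it}$.
Apply Proposition~\ref{p:short} to the nilsequence $n\mapsto\Phi((n-A)/Q)$, and then use
\eqref{eq:long} with $s=t$.
\end{proof}

\subsection{Stability of mean values}
The next lemma applies to every function of the shape considered in Theorem~\ref{t:model}.

\begin{lemma}\label{l:mean}
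Let $Qr\leq z\leq N^{1/10}$, let $t\in\RR$ and let $\gamma\ll e^\Sigma/u$ be $r$-periodic. Put
$f_t^\sharp(n)=f_t(n_{\leq z})\gamma(n_{>z})$. Then there is $\fS\ll E_f$ such that, for
$|s|\leq N^{1/10}$ and $N^{9/10}\leq T\leq N$,
\[
\frac QT\sum_{n\leq T,\ n\equiv A\ (Q)}f_t^\sharp(n)n^{is}=\fS\frac{T^{is}}{1+is}+O(u^{-2}E_f).
\]
\end{lemma}

\begin{proof}
Let $I\subset(0,N]$ have length at least $N^{2/3}$. By \eqref{eq:nu}, the terms of
$\sum_{n\in I,\,n\equiv A\,(Q)}f_t^\sharp(n)$ with $n_{\leq z}>N^{1/4}$ contribute
$O(e^{-u/4}E_f|I|/Q)$. For every other value of $n_{\leq z}$, we apply \eqref{eq:FL} to $n_{>z}$
in each class modulo $Qr$. The sum therefore equals $(\fS+O(u^{-2}E_f))|I|/Q$, with
$\fS\ll E_f$ independent of $I$. Now discard $n\leq N^{5/6}$ and split the remaining range into
intervals of length $\asymp N^{2/3}$. On each of them $n^{is}$ is constant up to $O(N^{-1/15})$.
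\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:stable}]
Take the datum from Lemma~\ref{l:datum}(1) with $N=x$ and $R=(\log x)^{C+1}$.
Proposition~\ref{p:short} with $\Phi=1$, \eqref{eq:long} and Lemma~\ref{l:mean} give, for all
$x',Q,A$ in Definition~\ref{d:F},
\[
S_{f_t}(x';Q,A)=\fS+O(u^{-\kappa}E_f),\qquad
S_f(x';Q,A)\ll\Big(\frac1{1+|t|}+u^{-\kappa}\Big)E_f.
\]
If $|t|\leq2\log x$, the first estimate proves \eqref{eq:stable}. Otherwise the second proves it
with $t$ replaced by $0$. For real $f$ we have $t=0$.
\end{proof}

\section{$W$-trick: proof of Theorems~\ref{t:W} and~\ref{t:sparse}}\label{s:W}

Take the relevant datum from Lemma~\ref{l:datum} and put $Q=\tW=rW\leq Y^2$. In both cases we have
$u\gg\cL^2$. Write
\[
\delta=\frac{\log(Mw)}{w\log w}.
\]
We may assume that $\delta\leq1$, since $\cK\ll E_f$ by \eqref{eq:shiu}. For $n\equiv A\ (Q)$ and
$\psi\in\cX$ we have $\psi(n_{>z})=\psi(A)\bar\psi(n_{\leq z})$, and hence
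\begin{equation}\label{eq:local}
f_t^\sharp(n)=\sum_{\psi\in\cX}c_\psi\psi(A)\,(f_t\bar\psi)(n_{\leq z}).
\end{equation}

\begin{lemma}\label{l:local}
Let $\psi\in\cX$ and $h(n)=(f_t\bar\psi)(n_{\leq z})$. There is $\mu_h\ll E_f(z;Q)$ such that, for
admissible $P$ and $\Phi$ of complexity $M\leq R$,
\[
\frac1{\#P}\sum_{n\in P}\big(h(n)-\mu_h\big)\Phi(n)\ll\delta E_f(z;Q)+e^{-u/5}.
\]
\end{lemma}

\begin{proof}
In this proof, $k$ and $l$ run over integers coprime to $Q$. On such integers write
$h=1*\lambda$. Then $\lambda$ is multiplicative, supported on smooth numbers, and
$|\lambda(l)|\leq(2H)^{\Omega(l)}$. Put
\[
\widehat h(k)=\sum_{l:\ k\mid l}\frac{\lambda(l)}l,\qquad
\mu_h=\widehat h(1)=\prod_{p\leq z,\ p\nmid Q}\Big(1+\frac{h(p)-1}p+O\Big(\frac{H^2}{p^2}\Big)\Big).
\]
Then $\mu_h\ll E_f(z;Q)$. Each Euler factor has modulus at least $1/2$, so that
\begin{equation}\label{eq:hhat}
|\widehat h(k)|\leq|\mu_h|(8H)^{\Omega(k)}/k.
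\end{equation}
Also, $\widehat h(k)=0$ unless $k$ is smooth.

Write $P=\{Qj+A':1\leq j\leq L\}$, so that $L\geq N^{1/2}$. The sequence $\Psi(j)=\Phi(Qj+A')$ has
complexity $M$. Define
\[
a(l)=\frac lL\sum_{j\leq L,\ l\mid Qj+A'}\Psi(j)\quad\text{for }l\leq L^{1/2},
\]
and $a(l)=0$ otherwise. Let $b=a*\mu$, where $\mu$ is the M\"obius function. Then $|a(l)|\leq2$ and
$|b(k)|\leq2\cdot2^{\Omega(k)}$.

In the sum $L^{-1}\sum_{n\in P}\sum_{l\mid n}\lambda(l)\Phi(n)$, the divisors $l>L^{1/2}$ contribute
at most
\[
L^{-1-\varrho/2}\sum_{n\in P}\sum_{l\mid n}|\lambda(l)|l^\varrho\ll e^{-u/4}(\log N)^{O(1)}\ll e^{-u/5},
\]
by \eqref{eq:shiu}. The other divisors contribute
\[
\sum_l\frac{\lambda(l)a(l)}l=\sum_k\widehat h(k)b(k).
\]
The term $k=1$ is the main term $\mu_hL^{-1}\sum_j\Psi(j)$. Inserting the factor
$(k/L^{1/2})^\varrho$ shows that the terms $k>L^{1/2}$ contribute $O(e^{-u/5})$. By \eqref{eq:hhat},
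it remains to prove that
\begin{equation}\label{eq:task}
\sum_{1<k\leq L^{1/2}}\frac{(8H)^{\Omega(k)}|b(k)|}k\ll\delta.
\end{equation}

Let $c_1=1/(4C_1)$ and $X_0=(Mw)^{4/c_1}$. Then $X_0\leq L^{1/2}$, since $M,w\leq R=N^{o(1)}$. Given
$X\in[X_0,L^{1/2}]$, apply Proposition~\ref{p:nil} to $\Psi$ with $\eps=X^{-c_1}$. The resulting
period $q$ and the number of intervals are at most $X^{1/4}$.

For $l\leq X$, the contribution of $\Psi_0$ to $a(l)$ is a function of $\gcd(l,q)$ alone, up to an
error $O(lX^{1/2}/L)=O(\eps)$. The convolution of such a function with $\mu$ is supported on the
divisors of $q$. By Proposition~\ref{p:nil}(2), the remaining part $a_1$ of $a$ satisfies
$\sum_{l\leq X}|a_1(l)|/l\ll\eps\log X$. Hence
\[
\sum_{k\leq X,\ k\nmid q}\frac{|b(k)|}k\ll\eps(\log X)^2.
\]
All prime factors of $k$ exceed $w_0$, so Cauchy--Schwarz gives
\begin{equation}\label{eq:scale}
\sum_{k\leq X,\ k\nmid q}\frac{(8H)^{\Omega(k)}|b(k)|}k\ll\eps^{1/2}(\log X)^{O(1)}\ll X^{-c_1/4}.
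\end{equation}
No $k>X^{1/2}$ divides $q$. We use \eqref{eq:scale} for those $X=L^{1/2},L^{1/4},\dots$ that are at
least $X_0$. It follows that the terms $k>X_0$ contribute $O(X_0^{-c_1/4})=O(1/w)$ to
\eqref{eq:task}.

Finally take $X=X_0$, and let $q$ be the corresponding period. By \eqref{eq:scale}, the terms
$k\leq X_0$ with $k\nmid q$ contribute $O(1/w)$. The integer $q$ has $O(\log(Mw)/\log w)$ prime
factors exceeding $w$. Its divisors $k>1$ therefore contribute
\[
\ll\prod_{p\mid q,\ p>w}\Big(1-\frac{16H}p\Big)^{-1}-1\ll\delta.
\]
Since $1/w\leq\delta$, this proves \eqref{eq:task}.
\end{proof}

We have $c_\psi E_f(z;Q)\ll E_f$ and, since $u\gg\cL^2$, also $c_\psi e^{-u/5}\ll E_f/\log N$. By
\eqref{eq:local}, Lemma~\ref{l:local} and Proposition~\ref{p:short}, there is $\fS'\ll JE_f$,
independent of $P$ and $\Phi$, such that
\[
\sum_{n\in P}\big(f_t(n)-\fS'\big)\Phi(n)\ll J(\delta+\Delta)E_f\,\#P.
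\]
Now \eqref{eq:long} with $\Phi=1$, $s=0$ and $T=N$ gives
$S_{f_t}(N;Q,A)=\fS'+O(J(\delta+\Delta)E_f)$. A second application, with $s=t$ and the nilsequence
$\Phi((n-A)/Q)$, gives
\[
\cK\ll J(\delta+\Delta)E_f.
\]
Inserting the bounds on $J$ and $\Delta$ from Lemma~\ref{l:datum} proves both theorems.\qed

\section{Proof of Theorem~\ref{t:opt}}

We shall use the following consequence of the prime number theorem \cite[Lemma III.4.13]{Ten}. If
$v$ is $2\pi$-periodic and of bounded variation, with mean $\bar v$, and if $0<\tau\ll1$, then
\begin{equation}\label{eq:PNT}
\sum_{y_0<p\leq y}\frac{v(\tau\log p)}p=\bar v\log\frac{\log y}{\log y_0}+O(1)
\qquad\big(y\geq y_0\geq\max(2,e^{1/\tau})\big).
\end{equation}

\subsection{The saving $1/\log\log N$}
Let $f$ be the divisor function. For $q\leq N^{1/10}$ and $(a,q)=1$, the hyperbola method gives
\[
S_f(N;q,a)=\frac{\phi(q)}q\big(\log N+O(\log2q)\big),
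\]
and we have $E_f(N;q)\asymp(\phi(q)/q)\log N$. Since $\tW\leq(\log N)^{O(1)}$, there is a prime
$p\ll\cL$ not dividing $\tW$. Within the class $A$ modulo $\tW$, each non-zero class modulo $p$
carries the proportion $(p-1)/p^2$ of the sum of $f$. So the zero class carries $(2p-1)/p^2$. The
errors in these proportions total $O(\cL/\log N)$.

Hence the correlation of $f(\tW n+A)$ with $\Phi(n)=e^{2\pi i(\tW n+A)/p}$ is $\gg E_f(N;\tW)/p$. By
partial summation, $\sum_n(\tW n+A)^{it}\Phi(n)\ll p(1+|t|\log N)$, so the main term in \eqref{eq:K}
is negligible. This proves (1).

\subsection{The exponents $\kappa$ and $\kappa_+$}
We write $\kappa$ for either exponent, so that $\kappa<\alpha$. Suppose that Theorem~\ref{t:model}
holds with a factor $\mathcal E(U)$ in place of $U^{-\kappa}$. Let $f$ be real and supported on
squarefree integers coprime to $Q=\prod_{p\leq w_0}p$. Take $\Phi=1$, sum over $A$ and use
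Lemma~\ref{l:mean}. For $U$ larger than a constant $U_0$, this shows that $|S_f(T)|$ is constant on
$[N/R,N]$ up to $O((\mathcal E(U)+U^{-2})E_f(N;1))$. Since $S_f$ is real and has jumps
$O(N^{-1/2})$ there, it follows that
\begin{equation}\label{eq:const}
S_f(T)-S_f(N)\ll\big(\mathcal E(U)+U^{-2}\big)E_f(N;1)\qquad(N/R\leq T\leq N).
\end{equation}

Suppose first that $\kappa=1$, so that $\alpha>1$. Take $f(p)=\alpha$ for $p>w_0$. The
Selberg--Delange method \cite[Chapter II.5]{Ten} gives
$S_f(T)=(\log T)^{\alpha-1}(c_0+O(1/\log T))$ with $c_0>0$. Thus
$S_f(N)-S_f(N/R)\gg E_f(N;1)/U$, and \eqref{eq:const} rules out $\mathcal E(U)=o(1/U)$. If
$\alpha<H$, the same argument with $f(p)=H$ provides the required element of $\cM_H$.

Now let $\kappa<1$. Define a $2\pi$-periodic function by
\[
h(\vartheta)=H\operatorname{sgn}(\cos\vartheta)\,1_{|\cos\vartheta|\geq\cos(\pi\alpha/2H)}
\quad\text{or}\quad
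h(\vartheta)=H\,1_{\cos\vartheta\geq\cos(\pi\alpha/H)},
\]
in the real and the non-negative case respectively. In both cases $|h|$ has mean $\alpha$ and
$h(\vartheta)\cos\vartheta$ has mean $\alpha-\kappa$. Let $f(p)=h(\tau\log p)$ for $p>w_0$, and put
$S(v)=S_f(e^v)$, which vanishes for $v<0$. For $s=\sigma+i\tau$ with $\sigma>0$,
\begin{equation}\label{eq:laplace}
\int_0^\infty\Big(S(v)-S\Big(v-\frac\pi\tau\Big)\Big)e^{-sv}\d v
=\frac{1+e^{-\pi\sigma/\tau}}{1+s}\prod_p\Big(1+\frac{f(p)}{p^{1+s}}\Big).
\end{equation}

Let $U_1$ be large and let $R$ be large in terms of $U_1$. Take $\tau=\pi/\log R$ and
$\sigma=\tau/U_1$. Since $h=H$ near $0$, \eqref{eq:PNT} shows that $f\in\cM_H(\alpha,B)$ with $B$
independent of $R$. Put $\Pi=\exp(\sum_{p\leq R}|f(p)|/p)$. By \eqref{eq:PNT}, the right-hand side
of \eqref{eq:laplace} has modulus $\asymp\Pi U_1^{\alpha-\kappa}$. Likewise
$E_f(e^v;1)\asymp\Pi U^\alpha/v$ for $v=U\log R$ with $U\geq1$.

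On the left-hand side, the range $v\leq U_0\log R$ contributes
$\ll\sum_{n\leq R^{U_0}}|f(n)|/n\ll\Pi$. The range $v>R$ contributes $O(1)$, because $S(v)\ll v^H$.
In between, \eqref{eq:const} applies with $N=e^v$. Therefore
\[
U_1^{\alpha-\kappa}\ll1+\int_{U_0}^\infty\big(\mathcal E(U)+U^{-2}\big)U^\alpha e^{-\pi U/U_1}\frac{\d U}U.
\]
If $\mathcal E(U)=o(U^{-\kappa})$, this is false for large $U_1$.

Finally, let $\alpha<H$ and $\mathcal E(U)=U^{-\kappa'}$, where we may assume that
$\kappa<\kappa'<\min(1,\alpha)$. Choose $\alpha'\in(\alpha,H)$ whose exponent $\kappa(\alpha')$ is
less than $\kappa'$. Define $f$ as above with $\alpha'$ in place of $\alpha$, and with $\tau$ a large
constant. By the prime number theorem,
\[
\frac1x\sum_{p\leq x}|f(p)|\log p=\alpha'+O(1/\tau)+o(1)\geq\alpha
\]
for large $x$. Now \eqref{eq:const} with $R=\log N$ gives
$S(v)-S(v-\pi/\tau)\ll v^{\alpha'-1-\kappa'+o(1)}$. Letting $\sigma\to0$ in \eqref{eq:laplace}, we
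obtain $\sigma^{\kappa(\alpha')-\alpha'}\ll\sigma^{\kappa'-\alpha'-o(1)}$, a contradiction. This
proves (2).

\subsection{The density threshold}
Let $y=\exp(\sqrt{\log N})$, and let $f$ be supported on squarefree integers. Put $f(p)=1$ if
$p\leq y$ and $\log p$ is within $3\pi K\cL^{-1/3}$ of $2\pi\ZZ$. Put $f(p)=\cos(\log p)$ if
$p>N^{1/2}$, and $f(p)=0$ otherwise. By \eqref{eq:PNT},
\[
\sum_{p\leq y}\frac{f(p)}p=\frac32K\cL^{2/3}+O(1),\qquad\text{so that}\qquad
\sum_{p\leq y}\frac{f(p)(1-\cos\log p)}p\ll_K1.
\]
Given $\tW$, let $f'$ be the restriction of $f$ to the integers coprime to $\tW$. Put
\[
\Pi=\prod_{p\leq y}\Big(1+\frac{f'(p)}p\Big),\qquad
b=\frac1{(1+i)\Pi}\prod_{p\leq y}\Big(1+\frac{f'(p)}{p^{1+i}}\Big).
\]
Then $|b|\gg_K1$.

Let $T\in[N/\log N,N]$. Each $n\leq T$ in the support of $f'$ has the form $m$ or $mp$, where $m$ is
$y$-smooth and $p>N^{1/2}$. By Rankin's trick, the terms with $m>\exp((\log N)^{2/3})$ are negligible.
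For the others, the prime number theorem applied to the sum over $p$ gives
\begin{equation}\label{eq:osc}
S_{f'}(T)=\frac\Pi{\log N}\big(\Re(bT^i)+o(1)\big).
\end{equation}
Suppose that $\cK\leq\eps E_f(N;\tW)$ for $\Phi=1$ and all $A$ and $T$. Summing over $A$, we find that
$S_{f'}(T)=b'T^{it}+O(\eps\Pi/\log N)$ with $b'$ independent of $T$. Thus $|S_{f'}(T)|$ is constant up
to $O(\eps\Pi/\log N)$. This contradicts \eqref{eq:osc} if $\eps$ is small in terms of $K$, which
proves (3).\qed

\end{document}
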